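# Scalar-mean rigidity of non-convex Euclidean domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xie proved that strictly convex domains in $\mathbb R^n$ are scalar-mean rigid. We replace strict convexity by a much weaker curvature inequality, which admits domains that are neither mean convex nor star-shaped. Every inversion of a smooth convex body is rigid, in all dimensions and without a spin assumption. For spin competitors, so is every domain that is convex for the Poincaré metric on the exterior of a ball.

## 1. Introduction

All manifolds and maps are smooth, $n\ge2$, and $m=n-1$. A *domain* is a compact connected $n$-dimensional submanifold with boundary of $(\mathbb R^n,\delta)$. We write $\nu$ for the outward unit normal, $\mathrm{II}=\nabla\nu$ and $H=\operatorname{tr}\mathrm{II}$. The trace norm is $\|\cdot\|_1$.

Let $M$ and $N$ be compact connected oriented Riemannian $n$-manifolds with boundary. A *domination* of $M$ is a map $f:(N,\partial N)\to(M,\partial M)$ with
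$$
\mathrm{Sc}_N\ge \mathrm{Sc}_M\circ f,\qquad H_N\ge H_M\circ f,\qquad \|df\|\le1,\qquad \deg f\ne0 .
$$
We call $M$ *rigid* if every domination is an isometry, and *spin-rigid* if this holds whenever $N$ is spin. The two notions agree for $n\le3$.

### Previous results

- Building on Lott [9], Wang and Xie [15] proved that strictly convex domains are spin-rigid. Cecchini, Hirsch and Zeidler [3] extended this, for $n\geq 3$, to Lipschitz maps defined only on the boundary.
- Wang, Wang, Xie and Zhu [12] removed the spin assumption for strictly convex domains in all dimensions $n\ge 3$, also using only a boundary map. See [14, 8] for earlier low-dimensional results, including weakly convex domains.
- Wang and Xie [16] treated metrics $\phi^{-2}\hat g$ on spin manifolds of nonzero Euler characteristic, where $\hat g$ has nonnegative curvature operator and convex boundary and $\hat\nabla^2\phi\ge0$. They proved spin-rigidity when at each point $\hat\nabla^2\phi>0$ or $\mathrm{Ric}_{\hat g}>0$. They left open whether there is a proof without spinors.

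Thus the non-spin Euclidean results require convexity, while the criterion of [16] requires spin and a nonnegatively curved conformal model. We go beyond both.

### New results

**Theorem 1.** *Let $M\subset\mathbb R^n$ be a domain. Suppose there are $p\in\mathbb R^n$ and $\rho\ge0$ such that $|x-p|>\rho$ on $M$ and*
$$
\mathrm{II}\ \ge\ \frac{2\langle x-p,\nu\rangle}{|x-p|^2-\rho^2}\qquad\text{on }\partial M. \tag{1}
$$
*Then $M$ is spin-rigid. If $\rho=0$, then $M$ is rigid.*

**Corollary 2.**

(a) *The image of a convex domain under an inversion centred outside it is rigid.*

(b) *A convex domain is rigid if its normals at the points where $\mathrm{II}$ degenerates lie in an open hemisphere. This includes all strictly convex domains.*

(c) *A domain in $\{x_n>0\}$ that is strictly convex for the hyperbolic metric $x_n^{-2}\delta$ is spin-rigid.*

The analogue of (c) for the Poincaré ball is false (Example 3). Theorem 1 follows from two more general results.

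**Theorem 3.** *Let $\hat g$ be a metric on a closed $n$-ball $M$ with $\widehat{\mathrm{II}}\ge0$ and curvature operator $\mathcal R$. Let $\phi>0$ be smooth. Suppose that for some function $\kappa\ge0$,*
$$
\mathcal R\ge-\kappa,\qquad \hat\nabla^2\phi>\kappa\,\phi\,\hat g .
$$
*Then $(M,\phi^{-2}\hat g)$ is spin-rigid.*

**Theorem 4.** *Let $\Omega$ be a convex domain, and let $w>0$ be a convex function on $\Omega$ with $\nabla^2(w^2)>0$. Then $(\Omega,w^{-4}\delta)$ is rigid.*

The case $\kappa=0$ of Theorem 3 and the spin case of Theorem 4 are in [16]. The new points are that Theorem 3 allows negative curvature and that Theorem 4 needs no spin structure. Accordingly, Theorem 1 is new for non-spin $N$ when $\rho=0$, and new even for spin $N$ when $\rho>0$. Example 2 gives domains satisfying (1) to which [16] does not apply with *any* conformal factor.

We do not remove the spin assumption when $\rho>0$ and $n\ge4$. As in [15, 16], we use the Lipschitz bound on all of $N$.

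### Methods

Theorem 3 uses the Dirac operator with potential from [16]. The new ingredient is the factorization (8), through which the potential absorbs negative curvature.

Theorem 4 is proved by $n$ successive smooth graph deformations. The underlying identity and regularization go back to Schoen and Yau [10]. Graph deformations have recently been used for other scalar curvature problems in [7, 13, 17]. Trace norm boundary conditions appear in [2, 12, 14].

Our deformations reduce the sharp statement to the following non-sharp one, which has no spin hypothesis.

**Spherical Lipschitz bound** (Gromov [6]). *For each $d\geq 2$ there is $\gamma_d>0$ with the following property. Let $P$ be an oriented Riemannian $d$-manifold, possibly incomplete, with $\mathrm{Sc}\ge c>0$. If $\Phi:P\to S^d$ is constant outside a compact set and has nonzero degree, then $\sup\|d\Phi\|\ge\gamma_d\sqrt c$.*

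In high dimensions this bound rests on Schoen–Yau [11]. See also Bi–Zhu [1] for the closely related cubical width inequalities in all dimensions.

## 2. Reduction to Theorems 3 and 4, and examples

Let $V>0$ on a domain $M$, and put $\hat g=V^{-2}\delta$ and $\phi=1/V$, so that $\delta=\phi^{-2}\hat g$. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\nabla^2V$. The standard conformal formulas give, as endomorphisms,
$$
\begin{gathered}
\widehat{\mathrm{II}}=V\,\mathrm{II}-\partial_\nu V,\qquad 
\phi^{-1}\hat\nabla^2\phi=|\nabla V|^2-V\nabla^2V,\\
\operatorname{spec}\mathcal R=\{V(\lambda_i+\lambda_j)-|\nabla V|^2: i<j\}.
\end{gathered}\tag{2}
$$

**Proof of Theorem 1.** Take $p=0$ and $V=|x|^2-\rho^2$. Then (1) says that $\widehat{\mathrm{II}}\ge0$. Recall that a Euclidean domain with $\mathrm{II}\ge0$ is convex.

If $\rho=0$, the inversion $y=x/|x|^2$ maps $(M,\hat g)$ isometrically onto a Euclidean domain $\Omega\not\ni0$, which is therefore convex. It maps $(M,\delta)$ isometrically onto $(\Omega,|y|^{-4}\delta)$. Apply Theorem 4 with $w=|y|$.

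If $\rho>0$, then $\hat g$ is the Poincaré metric of curvature $-4\rho^2$ on the exterior of the ball. In the Klein model $M$ is a convex body, so it is diffeomorphic to a ball. By (2),
$$
\phi^{-1}\hat\nabla^2\phi=2|x|^2+2\rho^2>4\rho^2 .
$$
Apply Theorem 3 with $\kappa=4\rho^2$. ∎

**Proof of Corollary 2.** Part (a) is the case $\rho=0$.

For (b), choose a unit vector $e$ and $c>0$ with $\langle\nu,e\rangle>c$ at the degenerate points. Take $\rho=0$ and $p=Te$ with $T$ large. The right side of (1) is negative on $\{\langle\nu,e\rangle>c\}$. On the complement it is $O(1/T)$, while $\mathrm{II}$ is uniformly positive.

For (c), the inequality $V\,\mathrm{II}>\partial_\nu V$ persists when $V=x_n$ is replaced by
$$
V_\varepsilon=x_n+\varepsilon|x|^2=\varepsilon\Big(\big|x+\tfrac{e_n}{2\varepsilon}\big|^2-\tfrac1{4\varepsilon^2}\Big)
$$
with $\varepsilon>0$ small. This gives (1). ∎

Write $x=(x',x_n)$.

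**Example 1.** Take a convex domain in $\{1\le y_n\le2\}$ whose boundary contains $\{|y'|\le3,\ y_n=2\}$, and invert it in the unit sphere. The boundary of the resulting rigid domain contains more than half of the sphere $|x-e_n/4|=1/4$, and $\mathrm{II}=-4$ there. So the domain is neither mean convex nor star-shaped.

**Example 2.** Let $n\ge3$, let $\varepsilon>0$ be small, and consider
$$
\{x_n>0,\quad |x'|\le1-\varepsilon(x_n-5)^2,\quad |x+e_n|\ge3,\quad |x-e_n|\le9\}.
$$
All three faces satisfy $V_\varepsilon\mathrm{II}-\partial_\nu V_\varepsilon>0$. In the meridian direction of the lateral face this quantity is $8\varepsilon+O(\varepsilon^2)$. In all other cases it is already positive at $\varepsilon=0$. Rounding the two edges convexly in the Klein model gives a domain $M$ satisfying (1).

Suppose some $\hat g=V^{-2}\delta$ on $M$ satisfied the hypotheses of [16]. By (2),
$$
\lambda_n\le|\nabla V|^2/V\le\lambda_1+\lambda_2 .
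$$
Hence $\nabla^2V\ge0$ and $\|\nabla^2\log V\|\le|\nabla\log V|^2$. So $1/|\nabla\log V|$ is 1-Lipschitz along paths wherever it is finite.

At the boundary point $2e_n$ we have $\partial_\nu\log V\le-1/3$. The unit disc $D=M\cap\{x_n=5\}$ lies within path distance $4$ of this point, so $|\nabla\log V|\ge1/7$ on $D$. Therefore $\Delta_DV\ge\lambda_1+\lambda_2\ge V/49$.

On $\partial D$ the normal $\nu$ is horizontal and $\partial_\nu V\le2\varepsilon V$. Normalize $\max_DV=1$. Convexity, applied at a maximum point on $\partial D$, gives $V\ge1-4\varepsilon$ on $D$. The divergence theorem now gives $(1-4\varepsilon)|D|/49\le2\varepsilon|\partial D|$, which is false for small $\varepsilon$.

**Example 3.** Take a convex capped cylinder inside the open unit ball, with the origin in its interior. By (2), it is strictly convex for $(1-|x|^2)^{-2}\delta$. A longer capped cylinder dominates it by compressing the cylindrical part. So it is not spin-rigid.

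## 3. Proof of Theorem 3

For $g_M=\phi^{-2}\hat g$ we have
$$
\mathrm{Sc}_M=\phi^2\,\widehat{\mathrm{Sc}}+2m\,\phi\hat\Delta\phi-nm|d\phi|_{\hat g}^2,\qquad H_M=\phi\hat H-m\,\partial_{\hat\nu}\phi. \tag{3}
$$
Let $f:N\to M$ be a domination with $N$ spin. We pull back objects on $M$ without changing notation. Give $E=f^*(TM,\hat g)$ the pulled-back connection, and put
$$
L=\phi^{-1}df:TN\to E,\qquad Y=\hat\nabla\phi,\qquad P=\phi^{-1}\hat\nabla^2\phi,\qquad F=\hat\nu .
$$
Then $\|L\|\le1$ and $\nabla_eY=\phi^2PLe$. For $e$ tangent to $\partial N$ we have $\nabla_eF=\phi\,\widehat{\mathrm{II}}Le$.

### The boundary value problem

We use the graded spinor bundle of $TN\oplus E$ as in [3, §2.3]. It has two anticommuting Clifford actions:

- $c(e)$ for $e\in TN$, which is skew-adjoint with square $-|e|^2$;
- $\bar c(\eta)$ for $\eta\in E$, which is self-adjoint with square $|\eta|^2$.

The operator $T(e,\eta)=\bar c(\eta)c(e)$ is self-adjoint with square $|e|^2|\eta|^2$. The Dirac operator satisfies
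$$
D^2=\nabla^*\nabla+\tfrac14\mathrm{Sc}_N+\mathcal K,\qquad 
\mathcal K=\tfrac12\phi^2\sum_{i<j}c(e_i\wedge e_j)\,\bar c\big(\mathcal R(Le_i\wedge Le_j)\big).
$$

The boundary condition $T(\nu,F)s=s$ is elliptic and self-adjoint. When $(M,\hat g)$ is the Euclidean ball, the graded index is $\deg f$ in every dimension [3, Example 2.3 and the appendix]. Deforming $\hat g$ linearly to that metric gives the same index in our case. Adding an odd self-adjoint term of order zero does not change it. So there is a smooth $s\not\equiv0$ with
$$
Ds=-\tfrac n2\bar c(Y)s,\qquad T(\nu,F)s=s\ \text{ on }\partial N .
$$

On $\partial N$ take $e_n=\nu$ and put $\mathcal B=\sum_{i<n}c(\nu)c(e_i)\nabla_i$. The operator $T(\nu,F)$ anticommutes with each $c(\nu)c(e_i)$, $i<n$. Differentiating the boundary condition therefore gives
$$
2\operatorname{Re}\langle\mathcal Bs,s\rangle=\sum_{i<n}\langle T(e_i,\nabla_iF)s,s\rangle-H_N|s|^2 .
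$$

Put $\tilde\nabla_es=\nabla_es-\frac12c(e)\bar c(Y)s$. Then $|\tilde\nabla s|^2=|\nabla s|^2-\frac1n|Ds|^2$, and the integrated Lichnerowicz formula reads
$$
0=\int_N\Big(4|\tilde\nabla s|^2+\big\langle(\mathrm{Sc}_N+4\mathcal K-nm|Y|^2)s,s\big\rangle\Big)-4\int_{\partial N}\operatorname{Re}\langle\mathcal Bs,s\rangle. \tag{4}
$$
The divergence theorem for the 1-form $e\mapsto\langle T(e,Y)s,s\rangle$ gives
$$
0=\int_N\Big(n|Y|^2|s|^2-\sum_i\langle T(e_i,\nabla_iY)s,s\rangle\Big)+\int_{\partial N}\langle Y,F\rangle|s|^2. \tag{5}
$$

Define the following operators, which are linear in their arguments:
$$
\begin{aligned}
Q_1(P)&=\operatorname{tr}P-\sum_iT(e_i,PLe_i),\\
Q_2(\mathcal R)&=\operatorname{tr}\mathcal R+\sum_{i<j}c(e_i\wedge e_j)\,\bar c\big(\mathcal R(Le_i\wedge Le_j)\big).
\end{aligned}
$$
Add $2m$ times (5) to (4). Using (3), the domination inequalities and $\widehat{\mathrm{Sc}}=2\operatorname{tr}\mathcal R$, we obtain
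$$
\begin{aligned}
0\ge{}&\int_N\Big(4|\tilde\nabla s|^2+2\phi^2\big\langle(Q_2(\mathcal R)+mQ_1(P))s,s\big\rangle\Big)\\
&+2\int_{\partial N}\phi\Big\langle\Big(\hat H-\sum_{i<n}T(e_i,\widehat{\mathrm{II}}Le_i)\Big)s,s\Big\rangle .
\end{aligned}\tag{6}
$$

### Three algebraic facts

**(i)** Let $P'\ge0$ have eigenvalues $p_k$ and orthonormal eigenvectors $\eta_k$. Then
$$
Q_1(P')=\sum_kp_k\big(1-T(L^*\eta_k,\eta_k)\big)\ge\sum_kp_k\big(1-|L^*\eta_k|\big)\ge0. \tag{7}
$$
If $P'>0$ and $L$ is not an isometry, then $Q_1(P')>0$. The same computation on $\partial N$ shows that the boundary term of (6) is nonnegative.

**(ii)** If $\mathcal R'\ge0$ is an algebraic curvature operator, then $Q_2(\mathcal R')\ge0$. This is the estimate of Goette and Semmelmann [5]. To prove it, write $\mathcal R'=\sum_k\omega_k\otimes\omega_k$. The Bianchi identity says $\sum\omega_k\wedge\omega_k=0$, so
$$
-\sum\bar c(\omega_k)^2=\operatorname{tr}\mathcal R',\qquad 
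-\sum c(L^*\omega_k)^2=\sum|L^*\omega_k|^2\le\operatorname{tr}\mathcal R' .
$$
The operators $c(L^*\omega_k)$ and $\bar c(\omega_k)$ commute and are skew-adjoint. Hence
$$
2Q_2(\mathcal R')\ge-\sum_k\big(c(L^*\omega_k)+\bar c(\omega_k)\big)^2\ge0 .
$$

**(iii)** Choose orthonormal bases with $Le_i=\sigma_i\eta_i$ and $0\le\sigma_i\le1$. The operators $T_i=T(e_i,\eta_i)$ are commuting self-adjoint involutions, and $c(e_i\wedge e_j)\bar c(\eta_i\wedge\eta_j)=-T_iT_j$. Therefore
$$
\begin{aligned}
mQ_1(\mathrm{Id})-Q_2(\mathrm{Id})&=\binom n2-m\sum_i\sigma_iT_i+\sum_{i<j}\sigma_i\sigma_jT_iT_j\\
&=\sum_{i<j}(1-\sigma_iT_i)(1-\sigma_jT_j)\ \ge\ 0 .
\end{aligned}\tag{8}
$$

### Conclusion

Write
$$
Q_2(\mathcal R)+mQ_1(P)=Q_2(\mathcal R+\kappa)+mQ_1(P-\kappa)+\kappa\big(mQ_1(\mathrm{Id})-Q_2(\mathrm{Id})\big).
$$
All three summands are nonnegative. By (6), $\tilde\nabla s=0$, so $s$ vanishes nowhere. Also $\langle Q_1(P-\kappa)s,s\rangle=0$. Since $P-\kappa>0$, fact (i) shows that $L$ is an isometry everywhere.

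Thus $f$ is a local isometry of compact manifolds taking boundary to boundary, and hence a covering. Since $M$ is simply connected, $f$ is an isometry. ∎

## 4. Graph deformations

For a metric $g$ and a function $\psi$ on an $n$-manifold, put
$$
S(g,\psi)=\mathrm{Sc}_g-2\Delta\psi-|d\psi|^2,\qquad \operatorname{div}_\psi\theta=\operatorname{div}\theta+\theta\psi .
$$
If $\check g=e^{2\sigma}g$ and $\check\psi=\psi-m\sigma$, the usual conformal formulas give
$$
\begin{aligned}
e^{2\sigma}\Big(S(\check g,\check\psi)+\tfrac1m|d\check\psi|_{\check g}^2\Big)&=S(g,\psi)+\tfrac1m|d\psi|_g^2,\\
e^\sigma\big(\check H+\partial_{\check\nu}\check\psi\big)&=H+\partial_\nu\psi .
\end{aligned}\tag{9}
$$

For a function $u$ define
$$
v=(1+|du|^2)^{-1/2},\qquad \theta=v\nabla u,\qquad h=\operatorname{div}_\psi\theta,
$$
and put $g'=g+du^2$ and $\psi'=\psi+\log v$. Then
$$
g'^{-1}=g^{-1}-\theta\otimes\theta,\qquad|\theta|_g^2=1-v^2. \tag{10}
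$$
Let $A$ be the second fundamental form of the graph of $u$ in the metric $g+dt^2$, with respect to the normal $\mathbf n=\theta-v\partial_t$. Then $\operatorname{tr}A=h-\theta\psi$.

**Lemma 5.** *We have*
$$
S(g',\psi')=S(g,\psi)+h^2+2\theta h+|A|^2+|d\log v|_{g'}^2, \tag{11}
$$
$$
|A|^2+|d\log v|_{g'}^2\ge\frac{(\operatorname{tr}A)^2}{m+v^2}. \tag{12}
$$

*Proof.* Vertical translation preserves $h$. The first variation of weighted mean curvature therefore gives
$$
\Delta'v+\langle d\psi,dv\rangle_{g'}+\big(|A|^2+(\mathrm{Ric}_g-\nabla^2\psi)(\theta,\theta)\big)v=-v\,\theta h. \tag{13}
$$
By definition,
$$
S(g',\psi')=S(g',\psi)-\tfrac2v\big(\Delta'v+\langle d\psi,dv\rangle_{g'}\big)+|d\log v|_{g'}^2 .
$$
To obtain (11), substitute (13) and the hypersurface identities
$$
\begin{aligned}
\mathrm{Sc}_{g'}&=\mathrm{Sc}_g-2\mathrm{Ric}_g(\theta,\theta)+(\operatorname{tr}A)^2-|A|^2,\\
\Delta'\psi&=\Delta\psi-\nabla^2\psi(\theta,\theta)-(\operatorname{tr}A)\,\theta\psi,\\
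|d\psi|_{g'}^2&=|d\psi|_g^2-(\theta\psi)^2 .
\end{aligned}
$$

For (12), choose an orthonormal frame of the graph with $\partial_t^\top=\sqrt{1-v^2}\,e_n$. Since $dv=-A(\partial_t^\top,\cdot)$, the left side is at least $\sum_{i\le m}A_{ii}^2+v^{-2}A_{nn}^2$. Now apply Cauchy–Schwarz. ∎

**Lemma 6.** *Let the manifold be closed. For every smooth function $Z$ and every $\varepsilon>0$ there is a smooth $u$ with*
$$
h=\varepsilon u-Z. \tag{14}
$$
*It satisfies $\theta h\ge-\theta Z$.*

*Moreover, let $\Gamma$ be a compact subset of an open set $U$. There is a constant $C_0=C_0(g,\psi,\Gamma,U)$, independent of $\varepsilon$ and $Z$, such that $\pm Z\ge K$ on $U$ implies $\pm\varepsilon u\ge K-C_0$ on $\Gamma$.*

*Proof.* Use the continuity method with $Z$ replaced by $tZ$, starting from $u=0$. The linearization is invertible because $\varepsilon>0$. The maximum principle gives $|\varepsilon u|\le\sup|Z|$. Differentiating (14) gives
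$$
\theta h=\varepsilon v|du|^2-\theta Z\ge-\theta Z .
$$
At a minimum of $v$, (13) gives $\theta h\le C(g,\psi)$, which bounds $|du|$. The standard Hölder and Schauder estimates [4] now give existence.

For the last claim it suffices to treat the sign $+$. Fix a radius $r_0$ less than the injectivity radius and less than $\operatorname{dist}(\Gamma,U^c)$. For $x\in\Gamma$ put $b=\sqrt{r_0^2-d_x^2}$, where $d_x$ is the distance from $x$. The field $\theta$ associated with $b$ is $-\nabla d_x^2/(2r_0)$. Its weighted divergence is bounded in absolute value by some $C_0$.

Since $b$ has infinite slope at the boundary of the ball, $u-b$ attains its minimum at an interior point $x'$. Ellipticity gives $\varepsilon u(x')-Z(x')\ge-C_0$. Finally, $u(x)\ge u(x')$ because $b(x)\ge b(x')$. ∎

## 5. An obstruction without spin

Put $\alpha=\frac1{2m}$, so that $\alpha\le\frac1n$. Given $(N,g)$, a function $\psi$, and maps $X:N\to\mathbb R^n$ and $F:\partial N\to S^{n-1}$, define
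$$
\begin{aligned}
I(\psi,X)&=S(g,\psi)+\alpha|d\psi|^2+(1+\alpha)|X|^2-2\|dX-\alpha X\otimes d\psi\|_1,\\
B&=H+\partial_\nu\psi+\langle X,F\rangle-\|dF\|_1 .
\end{aligned}
$$

**Proposition 7.** *Let $N$ be compact, connected and oriented, with nonempty boundary. If $I\ge0$, $I\not\equiv0$ and $B\ge0$, then $\deg F=0$.*

*Proof.* Suppose $\deg F\ne0$. Steps 1–3 convert the boundary condition into an interior inequality. Steps 4–6 stretch the metric until it violates the spherical Lipschitz bound.

**Step 1: strict inequalities.** Choose a Morse function $\beta$ with $\partial_\nu\beta<0$. After a diffeomorphism supported in the interior, all its critical points lie in $\{I>0\}$. For any function $b$,
$$
I(\psi-\varepsilon b,X)\ge I(\psi,X)+\varepsilon(2\Delta b-C|db|)-\varepsilon^2|db|^2,
$$
where $C$ depends only on $g,\psi,X$.

Take $b=e^{t\beta}$ with $t$ large. Then $2\Delta b-C|db|$ is uniformly positive outside a fixed compact neighbourhood of the critical points contained in $\{I>0\}$. Replacing $\psi$ by $\psi-\varepsilon b$ with $\varepsilon$ small, we may assume $I>0$ and $B>0$.

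**Step 2: a collar.** Extend $g,\psi,X$ to a closed oriented $n$-manifold $\hat N\supset N$. Let $r=\operatorname{dist}(\cdot,N)$ and $N'=\{r\le\ell\}$. Extend $F$ to the collar, constant along normal geodesics. There is $c>0$ such that, for all small $\ell$, we have $I\ge c$ on $N'$ and
$$
B':=\Delta r+\partial_r\psi+\langle X,F\rangle-\|dF\|_1\ge c\quad\text{on the collar}.
$$

For $\Lambda>0$ put $\lambda(r)=\Lambda e^{-1/r}$, extended by zero on $N$, and set
$$
\psi_0=\psi-\int_0^r\lambda,\qquad Y=X+\lambda F .
$$
In passing from $(\psi,X)$ to $(\psi_0,Y)$, the first three terms of $I$ change by
$$
2\lambda'+2\lambda\Delta r+2(1-\alpha)\lambda\,\partial_r\psi+2(1+\alpha)\lambda\langle X,F\rangle+2\alpha\lambda^2 .
$$
Put $\mu=\lambda'+\alpha\lambda^2$ and $s=\alpha\lambda/\mu$. The linear map inside the trace norm changes by
$$
\lambda\,dF+\mu\,(F+sX)\otimes(dr-s\,d\psi)+\mu s^2X\otimes d\psi .
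$$
We have $\|a\otimes b\|_1\le\frac12(|a|^2+|b|^2)$ and $\mu s^2\le\lambda^2/\lambda'=r^2\lambda$. So this change has trace norm at most
$$
\lambda\|dF\|_1+\mu+\alpha\lambda\big(\langle X,F\rangle-\partial_r\psi\big)+Cr^2\lambda,
$$
with $C$ independent of $\Lambda$ and $\ell$. Hence
$$
I(\psi_0,Y)\ge I(\psi,X)+2\lambda(B'-Cr^2).
$$
Fix $\ell$ small. Then, for every $\Lambda>0$,
$$
I(\psi_0,Y)\ge c+c\lambda\quad\text{on }N'. \tag{15}
$$

**Step 3: arbitrarily large boundary values.** Fix $\ell_1\in(\ell/n,\ell/\sqrt n)$. For every $\eta>0$ there is a family of smooth odd nondecreasing functions $\tau_K$, $K\ge1$, with
$$
\tau_K=0\text{ on }[0,\ell/n],\qquad\tau_K=K\text{ on }[\ell_1,\infty),\qquad\tau_K'\le\eta\tau_K^2+C_\eta,
$$
where $C_\eta$ is independent of $K$.

To construct it, let $\chi$ be a smooth cutoff increasing from $0$ to $1$ on $[\ell/n,\ell_1]$. On $[0,\infty)$ set $\tau_K=\chi/(\gamma(1-\chi)+1/K)$. Where $\chi\le\frac12$, the derivative is bounded independently of $K$. Elsewhere $\tau_K'\le2\chi'(\tau_K+\gamma\tau_K^2)$. So a small $\gamma>0$ suffices.

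Put $z=rF$ on the collar and $z=0$ on $N$. For any $K_1,\dots,K_n\geq1$ define
$$
t_a=\tau_{K_a}(z_a),\qquad Z_a=Y_a+t_a .
$$
If $t_a\ne0$ at a point of $N'$, then $|F_a|\ge1/n$ there, so $t_aF_a\ge|t_a|/n\ge\alpha|t_a|$. When $Y$ is replaced by $Z$, the term $(1+\alpha)|Y|^2$ changes by
$$
(1+\alpha)\sum_a\big(t_a^2+2t_aX_a+2\lambda t_aF_a\big).
$$
The trace norm increases by at most $\sum_a\big(|dt_a|+\alpha|t_a|(|d\psi|+\lambda)\big)$. The terms containing $\lambda$ thus make a nonnegative net contribution, and (15) gives
$$
I(\psi_0,Z)\ge c+c\lambda+\sum_a\big(t_a^2-C|t_a|-C\tau_{K_a}'(z_a)\big).
$$
Here $C$ is independent of $\Lambda$, $\eta$ and the $K_a$.

Take $\eta=1/(4C)$. Then the sum is at least $\frac12\sum t_a^2-C'$, with $C'$ independent of $\Lambda$ and the $K_a$. The sum vanishes where $r\le\ell/n$. Fix $\Lambda$ so that $c\lambda\ge C'$ for $r\ge\ell/n$. We obtain
$$
I(\psi_0,Z)\ge c+\tfrac12|Z-Y|^2\ge c_1(1+|Z|^2)\quad\text{on }N', \tag{16}
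$$
with $c_1>0$ **independent of $K_1,\dots,K_n$**.

Extend $\psi_0,Y,z$ smoothly beyond $\partial N'$ to $\hat N$. This extends $Z$ smoothly as well. The compact sets
$$
\Gamma_a^\pm=\{x\in\partial N':\pm F_a\ge1/\sqrt n\}
$$
cover $\partial N'$. On the fixed neighbourhood $\{\pm z_a>\ell_1\}$ of $\Gamma_a^\pm$ we have $\pm Z_a\ge K_a-\sup|Y|$.

**Step 4: the deformations.** Put $\sigma=\alpha\psi_0$ and $g_0=g$. Fix an integer $k\ge\max(n,1/c_1)$. Let $R>0$ be arbitrary.

For $a=1,\dots,m$ in turn, solve (14) on $(\hat N,g_{a-1},\psi_{a-1})$ with data $Z_a$ and $\varepsilon_a$. This produces $u_a,v_a,\theta_a,h_a,A_a$. Put
$$
g_a=g_{a-1}+du_a^2,\qquad\psi_a=\psi_{a-1}+\log v_a .
$$

Before the last deformation, make the conformal change
$$
\check g=e^{2\sigma}g_m,\qquad\check\psi=\psi_m-m\sigma=\psi_m-\tfrac12\psi_0 .
$$
Solve (14) on $(\hat N,\check g,\check\psi)$ with data $e^{-\sigma}Z_n$ and $\varepsilon_n$. This produces $u_n,v_n,\check\theta,\check h,A_n$. Put
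$$
g_*=\check g+du_n^2,\qquad\psi_*=\check\psi+\log v_n,\qquad\theta_n=e^\sigma\check\theta,\qquad h_n=e^\sigma\check h .
$$

At each stage $a\le n$ the parameters are chosen in the following order.

1. By Lemma 6, choose $K_a$ so large that $\pm\varepsilon_au_a\ge1$ on $\Gamma_a^\pm$, whatever $\varepsilon_a$ is.
2. Choose $\varepsilon_a<1/R$ so small that
$$
3|h_a+Z_a|\,\big(|Z_a|+|d\psi_0|_g\big)\le\frac{c_1}{2n}\quad\text{where }|u_a|\le R. \tag{17}
$$
This is possible because $h_a+Z_a=\varepsilon_au_a$ for $a<n$, and $h_n+Z_n=e^\sigma\varepsilon_nu_n$.

By (10), $g_m^{-1}=g^{-1}-\sum_{a\le m}\theta_a\otimes\theta_a$ and $|\theta_n|_{g_m}\le1$. Therefore
$$
\sum_{a=1}^n\theta_a\otimes\theta_a\le g^{-1}. \tag{18}
$$

**Step 5: the curvature estimate.** Put $q_a=\psi_a-\psi_0$ and
$$
E_0=S(g,\psi_0),\qquad E_a=S(g_a,\psi_a)-\tfrac1a|dq_a|_{g_a}^2\quad(1\le a\le m).
$$
For $2\le a\le m$, (10) and Cauchy–Schwarz give
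$$
\frac{|dq_{a-1}|_{g_{a-1}}^2}{a-1}+|d\log v_a|_{g_a}^2\ge\frac{|dq_a|_{g_a}^2}a+\frac{(\theta_aq_{a-1})^2}{a-1}.
$$
Since $\operatorname{tr}A_a+\theta_aq_{a-1}=h_a-\theta_a\psi_0$ and $n+a-1\le2m$, we also have
$$
|A_a|^2+\frac{(\theta_aq_{a-1})^2}{a-1}\ge\frac{(h_a-\theta_a\psi_0)^2}{n+a-1}\ge\alpha(h_a-\theta_a\psi_0)^2 .
$$
Both inequalities hold for $a=1$ with the terms in $q_0=0$ omitted. Thus (11) and Lemma 6 give
$$
E_a\ge E_{a-1}+h_a^2-2\theta_aZ_a+\alpha(h_a-\theta_a\psi_0)^2\qquad(1\le a\le m). \tag{19}
$$

Next, $\psi_m=q_m+\psi_0$ and $\check\psi=q_m+\frac12\psi_0$, so (9) gives
$$
e^{2\sigma}\Big(S(\check g,\check\psi)-\tfrac1m|d\check\psi|_{\check g}^2\Big)=E_m+\alpha|d\psi_0|_{g_m}^2. \tag{20}
$$

For the last deformation put
$$
G=|A_n|^2+|d\log v_n|_{g_*}^2+\tfrac1m|d\check\psi|_{\check g}^2 .
$$
By (10), (12) and Cauchy–Schwarz,
$$
\check h^2=(\operatorname{tr}A_n+\check\theta\check\psi)^2\le\big(m+v_n^2+m(1-v_n^2)\big)G\le2mG .
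$$
Cauchy–Schwarz also gives $G\ge\frac1n|d\psi_*|_{g_*}^2$. Combining these bounds with weights $1-n/k$ and $n/k$, and using $n\alpha\le1$, we get
$$
G\ge\big(\alpha-\tfrac1k\big)\check h^2+\tfrac1k|d\psi_*|_{g_*}^2 .
$$
By Lemma 6,
$$
e^{2\sigma}\check\theta\check h\ge-e^\sigma\theta_n(e^{-\sigma}Z_n)=-\theta_nZ_n+\alpha Z_n\theta_n\psi_0 .
$$
Set $S_*=S(g_*,\psi_*)-\frac1k|d\psi_*|_{g_*}^2$. Then (11) and (20) yield
$$
e^{2\sigma}S_*\ge E_m+\alpha|d\psi_0|_{g_m}^2+\big(1+\alpha-\tfrac1k\big)h_n^2-2\theta_nZ_n+2\alpha Z_n\theta_n\psi_0. \tag{21}
$$

Let $u=(u_1,\dots,u_n)$ and $W=\{x\in N':|u|<R\}$. Insert (19) into (21), and use
$$
|d\psi_0|_{g_m}^2+\sum_{a\le m}(\theta_a\psi_0)^2=|d\psi_0|_g^2 .
$$
By (17), replacing every $h_a$ by $-Z_a$ costs at most $c_1/2$ on $W$. Hence, on $W$,
$$
\begin{aligned}
e^{2\sigma}S_*\ge{}&S(g,\psi_0)+\alpha|d\psi_0|_g^2+(1+\alpha)|Z|^2\\
&-2\sum_{a=1}^n(dZ_a-\alpha Z_a\,d\psi_0)(\theta_a)-\frac{Z_n^2}k-\frac{c_1}2 .
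\end{aligned}
$$
By (18), the map $e_a\mapsto\theta_a$ has operator norm at most $1$ with respect to $g$. The sum is therefore at most $\|dZ-\alpha Z\otimes d\psi_0\|_1$. Now (16) and $k\ge1/c_1$ give
$$
S_*\ge c_2:=\tfrac12c_1e^{-2\max\sigma}>0\quad\text{on }W. \tag{22}
$$

**Step 6: the contradiction.** At each point of $\partial N'$, some $u_a$ has the sign of $F_a\neq0$ and absolute value greater than $R$. So $W$ lies in the interior of $N'$, and the linear homotopy from $u|_{\partial N'}$ to $F$ avoids $0$. Thus $u$ maps $W$ properly to the open ball of radius $R$, with degree $\deg F$.

Add a constant to $\psi_*$ so that $\psi_*\ge0$. On $W\times\mathbb R^k$ the metric $g_*+e^{2\psi_*/k}|dy|^2$ has scalar curvature exactly $S_*$. Since
$$
g_*\ge e^{2\sigma}\sum_{a\le m}du_a^2+du_n^2,
$$
the differential of $(u,y):W\times\mathbb R^k\to\mathbb R^{n+k}$ is bounded independently of $R$.

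Fix a map $\Phi_0:\mathbb R^{n+k}\to S^{n+k}$ of degree one that is constant outside the ball of radius $\frac12$. Then $\Phi=\Phi_0\big((u,y)/R\big)$ is constant outside a compact set, has degree $\deg F\ne0$, and satisfies $\|d\Phi\|\le C/R$. The constants $C$, $c_2$ and $k$ do not depend on $R$. For large $R$, (22) contradicts the spherical Lipschitz bound. ∎

## 6. Proof of Theorem 4

Let $f:(N,g_N)\to(\Omega,w^{-4}\delta)$ be a domination. Put $\phi=w^2$ and $\xi=\nabla\log\phi=2\nabla w/w$, with derivatives on $\Omega$ taken in the Euclidean metric. Pulling back by $f$, define
$$
g=\phi^2g_N,\qquad\psi=-m\log\phi,\qquad X=m\xi,\qquad F=\nu_\Omega .
$$
Then $f:(N,g)\to(\Omega,\delta)$ satisfies $\|df\|\le1$, and $\deg F=\deg f\ne0$. By (9) and (3),
$$
\begin{aligned}
S(g,\psi)+\tfrac1m|d\psi|^2&=\phi^{-2}\mathrm{Sc}_N\ge4m\frac{\Delta w}w-m^2|\xi|^2,\\
H_g+\partial_\nu\psi&=\phi^{-1}H_N\ge H_\Omega-\langle X,F\rangle .
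\end{aligned}
$$
Convexity of $\Omega$ gives $\|dF\|_1\le H_\Omega$. Hence $B\ge0$.

Next, $d\psi=-m\,df^*\xi$ and $\nabla\xi=2w^{-1}\nabla^2w-\frac12\xi\otimes\xi$. Since $\alpha m=\frac12$,
$$
dX-\alpha X\otimes d\psi=\frac{2m}w\,\nabla^2w\circ df .
$$
Let $\mu_i\ge0$ be the eigenvalues of $\nabla^2w$, with orthonormal eigenvectors $\eta_i$. Then $\|\nabla^2w\circ df\|_1\le\sum\mu_i|df^*\eta_i|$, and so
$$
I\ge\frac m2\big(|\xi|^2-|df^*\xi|^2\big)+\frac{4m}w\sum_i\mu_i\big(1-|df^*\eta_i|\big)\ge0 .
$$

Proposition 7 forces $I\equiv0$. Therefore $\xi$ and the range of $\nabla^2w$ lie in the kernel of the nonnegative operator $1-df\,df^*$. Together they span $\mathbb R^n$, because
$$
\nabla^2(w^2)=2w\nabla^2w+2\,dw\otimes dw>0 .
$$
Thus $f^*\delta=g$, that is, $f^*(w^{-4}\delta)=g_N$. As before, $f$ is a Riemannian covering of a ball, and hence an isometry. ∎
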